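\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\U}{\mathfrak U}
\newcommand{\pfin}{\mathscr P_{\mathrm{fin}}}
\newcommand{\wort}{\mathrel{\perp^{\mathrm w}}}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\newcommand{\domeq}{\mathrel{\sim_{\mathrm D}}}
\newcommand{\equidom}{\mathrel{\equiv_{\mathrm D}}}
\newcommand{\invtilde}{\widetilde{\operatorname{Inv}}(\U)}
\newcommand{\invbar}{\overline{\operatorname{Inv}}(\U)}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{question}[defin]{Question}
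\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{The domination monoid of an arbitrary o-minimal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mennuni's theorem that the domination monoid of an o-minimal theory is a semilattice of finite sets. The proof does not need his hypothesis that every invariant type is domination-equivalent to a product of $1$-types, and shows that this hypothesis always holds. The computation of the monoid in real closed fields becomes a brief corollary.
\end{abstract}

A type $p$ over a monster model $\U$ \emph{dominates} a type $q$ if $q$ follows from $p$ and a small amount of information linking the two. The invariant types modulo mutual domination form a poset $\invtilde$. When the tensor product descends to this quotient, which in general it need not~\cite{prod}, the result is called the \emph{domination monoid}. Haskell, Hrushovski and Macpherson~\cite{hhm} introduced a variant $\invbar$ in their study of algebraically closed valued fields, and computed it in divisible ordered abelian groups.

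Mennuni~\cite[Theorem~A]{men} proved that in an o-minimal theory $\invtilde$ is a free commutative idempotent monoid, provided that every invariant type is domination-equivalent to a product of $1$-types. He then checked this hypothesis for several theories, notably the theory $\mathsf{RCF}$ of real closed fields. And\'ujar Guerrero, Eleftheriou and Mennuni~\cite{aem} conjectured that it always holds. Among other cases, they proved it in linear expansions of ordered groups, and for definable types in all o-minimal expansions of ordered groups. To our knowledge the general case has remained open. We prove the structure theorem and its hypothesis together.

\begin{alphthm}[Theorem~\ref{thm:main}]\label{thm:A}
In every o-minimal theory, each global invariant type is equidominant to a product of pairwise weakly orthogonal invariant $1$-types. The monoid $\invtilde$ is well-defined and equals $\invbar$. It is the free commutative idempotent monoid on any maximal set of pairwise weakly orthogonal nonrealised invariant $1$-types.
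\end{alphthm}

Apart from generalities on domination, the proof uses only the Monotonicity Theorem and compactness. In particular, the results on distal and $\mathsf{NIP}$ theories used in~\cite{men} are not needed. Given a tuple $c$ of invariant type, we choose in $\dcl(\U c)$ one extreme realisation of each $1$-type occurring there, up to definable bijection. We then show, one coordinate at a time, that the type of $c$ over $\U$ and these points is implied by a small set of formulas. The main step is to add parameters from $\U$ one by one until the cut of the coordinate is filled. By exchange, this cut is then in definable bijection with the cut of the last parameter added, and that cut is easy to describe.

The treatment of $\mathsf{RCF}$ in~\cite{men} goes through Hahn fields, maximal completeness, separated bases and i-complete groups. We recover its conclusion without any of these.

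\begin{alphthm}[Theorem~\ref{thm:rcf} and Remark~\ref{rem:rank}]\label{thm:B}
In $\mathsf{RCF}$, the domination monoid is the free commutative idempotent monoid on the invariant convex subrings of $\U$. It is isomorphic to the domination monoid of the Archimedean rank of the Archimedean value group of $\U$.
\end{alphthm}

Section~\ref{sec:prelim} contains the preliminaries, Section~\ref{sec:gen} the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:rcf} that of Theorem~\ref{thm:B}. Two questions are recorded in Section~\ref{sec:questions}. In~\cite{men}, Theorem~\ref{thm:B} is also combined with~\cite{ehm} to treat real closed valued fields; we do not revisit that application.

\paragraph{Earlier ideas used here}
Subsection~\ref{sub:chains} is a shortened rearrangement of the proof of the Idempotency Lemma~\cite[Lemma~2.3]{men}. Its two devices, moving the first term of a Morley sequence in both directions and iterating a function to contradict finite dimension, come from there. Properties like that in Lemma~\ref{lem:chain} are studied in~\cite{mt} under the name of order-triviality. The tuple $b$ of Subsection~\ref{sub:isolation} is an extremal tuple in the sense of~\cite{aem}. Describing cuts by convex subgroups, as in Section~\ref{sec:rcf}, is a standard technique (see~\cite{tressl} and~\cite[Chapter~13]{hhm}), and the valuation in Lemma~\ref{lem:rings} is the one used in~\cite[Proposition~5.2]{men}. The new ingredient is the isolation argument of Subsection~\ref{sub:isolation}. No result of~\cite{men} or~\cite{aem} is assumed.

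\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Throughout, $T$ is a complete o-minimal theory with infinite models, and $\U\models T$ is $\kappa$-saturated and $\kappa$-strongly homogeneous for a strong limit cardinal $\kappa>|T|$. \emph{Small} means of size less than $\kappa$. We work inside a larger monster $\U_1\succ\U$, which is $|\U|^+$-saturated and $|\U|^+$-strongly homogeneous. Tuples are finite, and $A,M,N$ are small subsets of $\U$ unless we say otherwise. The set of realisations of $p$ in $B$ is written $p(B)$.

For an infinite cardinal $\mu$, a subset of $\U_1$ is \emph{$\mu$-definable} iff it is an intersection of at most $\mu$ sets definable over $\U_1$. A type is \emph{$\kappa$-isolated} iff it is implied by a small subset of itself. As with ordinary isolation, if $\tp(e/B)$ and $\tp(a/Be)$ are $\kappa$-isolated, then so is $\tp(ea/B)$.

\subsection{Products and domination}
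A type $p(x)$ over $\U$ is \emph{$A$-invariant} iff whether $\varphi(x,d)\in p$ depends only on $\varphi$ and $\tp(d/A)$. It is \emph{invariant} iff this holds for some small $A$. It then has a unique $A$-invariant extension to $\U_1$, whose restriction to a set $B$ we denote by $p|B$. A \emph{Morley sequence} of $p$ over $B\supseteq A$ is a sequence with $b^i\models p|Bb^{<i}$ for all $i$; its type over $B$ depends only on its length.

For invariant $p,q$, the product $p(x)\otimes q(y)$ is $\tp(cd/\U)$, where $d\models q$ and $c\models p|\U d$. This is an associative operation on invariant types. We say that $p$ and $q$ \emph{commute} iff $p(x)\otimes q(y)=q(y)\otimes p(x)$. They are \emph{weakly orthogonal}, written $p\wort q$, iff $p(x)\cup q(y)$ is complete over $\U$.

We write $p\doms q$ iff, for some small $A$, there is a complete type $r(x,y)$ over $A$ extending $(p|A)(x)\cup(q|A)(y)$ with $p\cup r\vdash q$. \emph{Domination-equivalence} $p\domeq q$ means $p\doms q\doms p$, and \emph{equidominance} $p\equidom q$ means that a single $r$ serves in both directions. The quotients of the set of invariant types by $\domeq$ and $\equidom$ are $\invtilde$ and $\invbar$ respectively. The monoid $\invtilde$ is \emph{well-defined} iff $\otimes$ is monotone for $\doms$ in both arguments. The following holds in every theory.

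\begin{fact}[\cite{prod}, in particular Proposition~3.13]\label{fact:dom}
The relation $\doms$ is a preorder and $\equidom$ is an equivalence relation. If $p,p',q$ are invariant, $p\doms p'$ and $p\wort q$, then $p'\wort q$.
\end{fact}

\subsection{Invariant cuts}
We use o-minimality only through the next fact, often tacitly.

\begin{fact}[\cite{ps}]\label{fact:omin}
Let $a\notin\dcl(B)$ be a single element.
\begin{enumerate}
\item The realisations of $\tp(a/B)$ form the largest convex set which contains $a$ and is disjoint from $\dcl(B)$.
\item A $B$-definable function defined at $a$ is constant or strictly monotone on this set.
\end{enumerate}
\end{fact}
So, if $a'\in\dcl(Ba)\setminus\dcl(B)$, then some $B$-definable injection sends $a$ to $a'$ and maps the realisations of $\tp(a/B)$ monotonically onto those of $\tp(a'/B)$. In particular, $\dcl$ satisfies exchange.

\begin{defin}
An \emph{invariant cut} is a nonrealised invariant $1$-type over $\U$. Let $t=\tp(a/\U)$ be an $A$-invariant cut. By invariance, the realisations of $t|A$ in $\U$ all lie on the same side of $a$. Let $<_t$ be whichever of $<$ and $>$ puts them below $a$. The \emph{tail} of $a$ is $\{x\in t(\U_1)\mid x\ge_t a\}$.
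\end{defin}

\begin{rem}\label{rem:cuts}
In this notation, and with respect to $<_t$, Fact~\ref{fact:omin}(1) gives the following.
\begin{enumerate}
\item The part of $\U$ above $a$ has a coinitial subset contained in $\dcl(A)$. By saturation, the part below $a$ has no small cofinal subset. In particular, $<_t$ does not depend on $A$.
\item If $A\subseteq B\subseteq B'$, then the realisations of $t|B'$ are those realisations of $t|B$ which lie above $(t|B)(\dcl(B'))$. Indeed, by invariance $t|\U_1$ contains $x>_t w$ for every $w\models t|A$.
\item The tail of $a$ equals $\{x\models t|A\mid x\ge_t a\}$, so it is $(|A|+|T|)$-definable.
\end{enumerate}
\end{rem}

\begin{lemma}\label{lem:orient}
Let $s,t$ be invariant cuts, neither realised in $B=\dcl(\U e)$. If a $B$-definable function $h$ sends some $b\models s$ to a realisation of $t$, then it induces an isomorphism $(s(\U_1),<_s)\to(t(\U_1),<_t)$.
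\end{lemma}
\begin{proof}
Both types are complete over $B$, so $h$ induces a monotone bijection, and we may take $h$ to be injective. If it reverses the orders, then $Y=\{x\models s\mid x\le_s b\}$ is the preimage of a tail, hence an intersection of a small family of definable sets. By compactness, each of these contains $\{x\mid u<_s x\le_s b\}$ for some $u\in\U$ with $u<_s b$. By Remark~\ref{rem:cuts}(1), $Y$ then meets $\U$, which is absurd.
\end{proof}

\subsection{Supports}
\begin{lemma}\label{lem:orth}
Let $p=\tp(c/\U)$ be invariant and let $s$ be an invariant cut. The following are equivalent: (a) $s$ is not realised in $\dcl(\U c)$; (b) $s\wort p$; (c) $s$ and $p$ commute.
\end{lemma}
\begin{proof}
Fact~\ref{fact:omin}(1) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Suppose $f(c)\models s$, where $f$ is $A$-definable and $p,s$ are $A$-invariant. Then $s(y)\otimes p(x)\vdash f(x)<_s y$. On the other hand, $p\vdash u<_s f(x)$ for every $u\in\U$ realising $s|A$, so $p(x)\otimes s(y)\vdash y<_s f(x)$.
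\end{proof}

\begin{defin}
Fix a maximal set $X$ of pairwise weakly orthogonal invariant cuts. The \emph{support} of an invariant type $p=\tp(c/\U)$ is
\[
\supp p=\{s\in X\mid s\text{ is realised in }\dcl(\U c)\}.
\]
\end{defin}
By Lemma~\ref{lem:orth} we have $\supp s=\{s\}$ for $s\in X$. By the same lemma and maximality, every invariant cut is in $\U$-definable bijection with a member of $X$.

\begin{co}\label{co:supp}
Let $p,q$ be invariant.
\begin{enumerate}
\item $\supp(p\otimes q)=\supp p\cup\supp q$.
\item For finite $F\subseteq X$, the type $q_F=\bigcup_{s\in F}s(y_s)$ is complete. It is the product of the members of $F$, and has support $F$.
\item The set $\supp p$ is finite.
\end{enumerate}
\end{co}
\begin{proof}
In (1), the inclusion $\supseteq$ is clear. The other one follows from Lemma~\ref{lem:orth}, since a type commuting with $p$ and $q$ commutes with $p\otimes q$ by associativity. Point (2) follows by induction, since $s\wort q_F$ for $s\in X\setminus F$. For (3), let $c\models p$ and let $F\subseteq\supp p$ be finite. Then $\dcl(\U c)$ contains a realisation of $q_F$, which is $\U$-independent, so $|F|\le|c|$.
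\end{proof}

\section{Generation by 1-types}\label{sec:gen}

\subsection{Chains in a cut}\label{sub:chains}
In this subsection $M$ is a small model and $s$ is an $M$-invariant cut. All references to the order are to $<_s$, which we write as $<$.

Let $M\subseteq A\subseteq\U$, with $A$ not necessarily small. For realisations $x,y$ of $s|A$, write $x\ll_A y$ iff $y\models s|Ax$. Let $G_A$ be the group of permutations of $(s|A)(\U_1)$ induced by $A$-definable functions, so that the realisations of $s|A$ in $\dcl(Ax)$ form the orbit $G_Ax$. Each $g\in G_A$ is increasing, because it is monotone and the pairs $(x,g(x))$ and $(g(x),g^2(x))$ are ordered in the same way. By Remark~\ref{rem:cuts}(2), it follows that $G_A$ preserves $s(\U_1)$ and that
\[
x\ll_A y\iff G_Ax<y\iff x<G_Ay.
\]

\begin{lemma}\label{lem:chain}
Let $M\preceq N\preceq\U$, where $N$ is $|M|^+$-saturated and possibly equal to $\U$. Every chain $b^0\ll_N\dots\ll_N b^\ell$ is a Morley sequence over $N$, hence is $N$-independent.
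\end{lemma}
\begin{proof}
We show by induction on $\ell$ that, if $b^0,\dots,b^\ell$ is a Morley sequence over $N$, then no $e\in\dcl(Nb^0\dots b^\ell)$ satisfies $b^\ell\ll_N e$. This suffices, since by Remark~\ref{rem:cuts}(2) every $y$ with $b^\ell\ll_N y$ then continues the Morley sequence.

The case $\ell=0$ is trivial. Let $\ell>0$ and suppose $b^\ell\ll_N e=f(b^0,\dots,b^\ell)$, where $f$ is $A$-definable, $M\subseteq A\subseteq N$, and $A\setminus M$ is finite. Choose in $N$ a Morley sequence $n^0,\dots,n^{\ell-1}$ over $A$, and put $g(x)=f(n^0,\dots,n^{\ell-1},x)$. For every $x\models s|N$ we have $(n^0,\dots,n^{\ell-1},x)\equiv_A(b^0,\dots,b^\ell)$, hence $x\ll_A g(x)$. In particular $g(x)\models s|N$, so $g\in G_N$. Therefore
\[
n^0<b^0<g^{-1}(b^1)\ll_A b^1.
\]
Each of $n^0$, $b^0$, $g^{-1}(b^1)$, when followed by $b^1,\dots,b^\ell$, forms a Morley sequence over $A$. So these three points have the same type over $Ab^1\dots b^\ell$. By monotonicity, at one of the outer two the function $f(-,b^1,\dots,b^\ell)$ takes a value $e'\ge e$. Since $e'\models s|A$, we get $b^\ell\ll_N e'$. But $e'\in\dcl(Nb^1\dots b^\ell)$, against the inductive hypothesis.
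\end{proof}

\begin{co}\label{co:ends}
Suppose that $s$ is realised in $K=\dcl(\U c)$.
\begin{enumerate}
\item There are a small $N$ and $b\in s(K)$ such that $s(\dcl(Nb))$ is coinitial in $s(K)$.
\item The type $s|K$ is $\kappa$-isolated.
\end{enumerate}
\end{co}
\begin{proof}
By Lemma~\ref{lem:chain}, a $\ll_\U$-chain in $s(K)$ has at most $|c|$ terms. Take a longest one, with first term $b$ and last term $b'$. Since it cannot be extended, $G_\U b$ is coinitial and $G_\U b'$ is cofinal in $s(K)$.

Let $N\succeq M$ be small and $|M|^+$-saturated. On $s(\U_1)$, every $g\in G_\U$ is bounded above by an element of $G_N$. Otherwise $b\ll_N g(b)\ll_N g^2(b)\ll_N\cdots$ would be an infinite $N$-independent sequence in $\dcl(Ndb)$, where $d$ is a finite tuple defining $g$. Passing to inverses, $g$ is also bounded below by an element of $G_N$. So $G_Nb$ is coinitial in $s(K)$, which gives (1). Likewise the small set $G_Nb'$ is cofinal in $s(K)$, so $s|K$ is implied by $(s|M)(x)\cup\{x>y\mid y\in G_Nb'\}$.
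\end{proof}

\subsection{Isolation over the support}\label{sub:isolation}
Fix an invariant type $p=\tp(c/\U)$, and let $K=\dcl(\U c)$ and $F=\supp p$. For each $s\in F$ choose $b_s\in s(K)$ as in Corollary~\ref{co:ends}(1), and let $b=(b_s)_{s\in F}$, a realisation of $q_F$. Choose a small model $M$ such that $p$ is $M$-invariant, $b\in\dcl(Mc)$, and each $s(\dcl(Mb_s))$ is $<_s$-coinitial in $s(K)$. Put $\mu=|M|+|T|$.

If $A\supseteq M$, then the elements of $\dcl(Ac)$ have $A$-invariant types over $\U$. Each element of $K$ lies in such a set with $A\setminus M$ finite, so by Remark~\ref{rem:cuts}(3)
\begin{equation}\label{eq:tail}
\text{the tail of every element of $K\setminus\U$ is $\mu$-definable.}
\end{equation}

\begin{lemma}\label{lem:coinitial}
Let $A\supseteq M$. If an invariant cut $t$ is realised in $\dcl(Ab)$, then $t(\dcl(Ab))$ is $<_t$-coinitial in $t(K)$.
\end{lemma}
\begin{proof}
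Let $s\in F$ be in definable bijection with $t$, and let $b'$ be $b$ with $b_s$ removed. By Corollary~\ref{co:supp}(2), neither $s$ nor $t$ is realised in $\dcl(\U b')$. By assumption $h(b_s)\models t$ for some $Ab'$-definable $h$. By Lemma~\ref{lem:orient}, $h$ induces an isomorphism $(s(K),<_s)\to(t(K),<_t)$, and it sends the coinitial set $s(\dcl(Mb_s))$ into $\dcl(Ab)$.
\end{proof}

\begin{pr}\label{pr:isolated}
The type $\tp(c/\U b)$ is $\kappa$-isolated.
\end{pr}
\begin{proof}
We add one coordinate at a time. Let $e=bc_{<i}$, $a=c_i$ and $B=\dcl(\U e)$, and assume inductively that
\begin{equation}\label{eq:ind}
\tp(e/N_0b)\vdash\tp(e/\U b)
\end{equation}
for some small $N_0\supseteq M$. We must show that $\tp(a/B)$ is $\kappa$-isolated, and may assume $a\notin B$. For $A\subseteq\U$, let $D(A)$ be the set of realisations of $\tp(a/Ae)$. Let $D^+(A)$ and $D^-(A)$ be its two \emph{halves}, given by $x\ge a$ and $x\le a$.

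\medskip\noindent\emph{Step 1: choosing a base.} There is a small $N\supseteq N_0$ such that
\begin{equation}\label{eq:base}
\text{if a half of $D(N)$ is $\mu$-definable, then it is disjoint from $B$.}
\end{equation}
To see this, build a continuous increasing chain $(N_\alpha)_{\alpha<\mu^+}$, adding finitely many points at each step, such that each half of $D(N_\alpha)$ which meets $B$ also meets $\dcl(N_{\alpha+1}e)$. Let $N$ be its union. By compactness, every definable set containing $D^\pm(N)$ contains some $D^\pm(N_\alpha)$. So, if $D^\pm(N)$ is $\mu$-definable, then it equals some $D^\pm(N_\alpha)$, by regularity of $\mu^+$. As it is disjoint from $\dcl(N_{\alpha+1}e)$, it is disjoint from $B$.

\medskip\noindent\emph{Step 2: moving the cut.} If $D(N)$ is disjoint from $B$, then $\tp(a/Ne)\vdash\tp(a/B)$ and we are done. Otherwise, adding finitely many points to $N$ one at a time, we find a small $A\supseteq N$ and an element $u\in\U$ such that $D(N)$ meets $\dcl(Aeu)$ but not $\dcl(Ae)$. Then $D(N)=D(A)$. By exchange, some $Ae$-definable injection $h$ maps $D(N)$ monotonically onto the set $D'$ of realisations of $\tp(u/Ae)$.

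Let $a'=h(a)\in\dcl(Ac)\setminus B$. Then $t=\tp(a'/\U)$ is an $A$-invariant cut. Since $u\models t|A$, the point $u$ is $<_t$-below all realisations of $t$.

\medskip\noindent\emph{Step 3: the tail of $a'$ is $\{x\in D'\mid x\ge_t a'\}$.} The inclusion $\supseteq$ holds by Remark~\ref{rem:cuts}(3). For the other one, note that $u\equiv_{Ab}a'$, so no $w\in\dcl(Ab)$ satisfies $u<_t w\le_t a'$. By Lemma~\ref{lem:coinitial}, $t$ is not realised in $\dcl(Ab)$ at all. Hence every realisation of $t$ realises $\tp(a'/Ab)=\tp(u/Ab)$. By~\eqref{eq:ind}, $\tp(e/Ab)\cup\tp(u/Ab)$ is complete, so $\tp(u/Ab)\vdash\tp(u/Ae)$. Thus every realisation of $t$ lies in $D'$.

\medskip\noindent\emph{Step 4: conclusion.} By Step~3, the preimage under $h$ of the tail of $a'$ is a half of $D(N)$. It is $\mu$-definable by~\eqref{eq:tail}, hence disjoint from $B$ by~\eqref{eq:base}. So the tail of $a'$ is disjoint from $B$ too, which means that $a'\models t|B$. Now $t$ is in definable bijection with a member of $F$, and $b\in B$, so $t$ is realised in $B$. By Corollary~\ref{co:ends}(2), $\tp(a'/B)$ is $\kappa$-isolated. As $h$ is a $B$-definable injection, so is $\tp(a/B)$.
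\end{proof}

\subsection{The monoid}
\begin{thm}\label{thm:main}
Let $T$ be o-minimal, and let $X$ be any maximal set of pairwise weakly orthogonal nonrealised invariant $1$-types. Every invariant type is equidominant to the product of the members of its support. The monoid $\invtilde$ is well-defined and equals $\invbar$, and $\supp$ induces an isomorphism
\[
(\invtilde,\otimes,\doms,\wort)\cong(\pfin(X),\cup,\supseteq,\Delta),
\]
where $\pfin(X)$ is the set of finite subsets of $X$ and $\Delta$ is the relation of disjointness.
\end{thm}
\begin{proof}
In the notation of Subsection~\ref{sub:isolation}, take a small $N\supseteq M$ with $\tp(c/Nb)\vdash\tp(c/\U b)$, and let $r=\tp(cb/N)$. Then $q_F\cup r\vdash p$. Also $p\cup r\vdash q_F$, because $b\in\dcl(Nc)$. Hence $p\equidom q_{\supp p}$ for every invariant $p$.

It follows that types with equal supports are equidominant, and that $\supp p\supseteq\supp p'$ implies $p\doms p'$. Conversely, $p\doms p'$ implies $\supp p\supseteq\supp p'$, by Fact~\ref{fact:dom} and Lemma~\ref{lem:orth}. So $\domeq$ and $\equidom$ both amount to equality of supports. By Corollary~\ref{co:supp}, $\supp$ maps onto $\pfin(X)$ and turns $\otimes$ into $\cup$. In particular, $\otimes$ is monotone in both arguments.

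Finally, $q_F\wort q_{F'}$ if $F$ and $F'$ are disjoint, since $q_{F\cup F'}$ is complete. If instead $s\in F\cap F'$, then $q_F(y)\cup q_{F'}(y')$ does not decide whether $y_s=y'_s$. By Fact~\ref{fact:dom}, this determines $\wort$ on all invariant types.
\end{proof}

\begin{rem}
For the conditional statement~\cite[Theorem~A]{men}, Proposition~\ref{pr:isolated} is needed only for products of invariant cuts, and then Subsection~\ref{sub:isolation} can be skipped. Indeed, let $c_i\models t_i|\U c_{<i}$ for all $i$. A factor $t_i$ not realised in $\dcl(\U c_{<i})$ commutes with the earlier ones, so we may assume that these factors come first. Their coordinates are interdefinable over $\U$ with a realisation $b$ of $q_{\supp p}$, and Corollary~\ref{co:ends}(2) applies to each remaining coordinate.
\end{rem}

\section{Real closed fields}\label{sec:rcf}
Let $T=\mathsf{RCF}$. By Theorem~\ref{thm:main}, it only remains to exhibit a set $X$. For a convex subring $H$ of $\U$, possibly $\U$ itself, let
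\[
s_H(x)=\{x>d\mid d\in H\}\cup\{x<d\mid d\in\U,\ d>H\}.
\]
Call $H$ \emph{invariant} iff it is fixed setwise by $\operatorname{Aut}(\U/A)$ for some small $A$; equivalently, iff $s_H$ is invariant.

\begin{lemma}\label{lem:centre}
Let $G$ be $(\U,+)$ or $(\U_{>0},\cdot)$, written additively. Let $a$ be a point of the corresponding group of $\U_1$ which realises an invariant cut. Then, for some $d\in G$, the set $\{x\in G\mid |x|<|a-d|\}$ is a subgroup.
\end{lemma}
\begin{proof}
This set is convex and symmetric, so we only need it to be closed under doubling. Let $t=\tp(a/\U)$ be $A$-invariant. Replacing $a$ by $-a$ if necessary, assume that $<_t$ is $<$, and let $u\in G$ realise $t|A$.

If $d=u$ does not work, then $u+x<a<u+2x$ for some $x\in G$. By Remark~\ref{rem:cuts}(1) there is $z\in\dcl(A)$ with $a<z\le u+2x$, and so $(u+z)/2<a$. By invariance, $(u'+z)/2<a$ for all $u'\in G$ realising $t|A$, hence for all $u'\in G$ below $a$. Writing $u'=z-y$, we see that $y>z-a$ implies $y/2>z-a$ for all $y\in G$. So $d=z$ works.
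\end{proof}

\begin{co}\label{co:rings}
Every invariant cut is in definable bijection with $s_H$ for some invariant convex subring $H$.
\end{co}
\begin{proof}
Let $a$ realise the cut. The additive case of Lemma~\ref{lem:centre} gives $a_1=|a-d|>0$ with $a_1\equiv_\U 2a_1$. The multiplicative case gives $a_2=(a_1/d')^{\pm1}>1$ such that $H=\{x\in\U\mid |x|<a_2\}$ is closed under products. We still have $a_2\equiv_\U 2a_2$, so $H$ is closed under sums. Thus $H$ is a convex subring, and it is invariant because $s_H=\tp(a_2/\U)$ is.
\end{proof}

\begin{lemma}\label{lem:rings}
If $H_0\subsetneq H_1$ are convex subrings of $\U$, then $s_{H_0}\wort s_{H_1}$.
\end{lemma}
\begin{proof}
Let $v$ be the valuation on $\U_1$ whose ring is the convex hull of $H_1$, and let $\Gamma=v(\U^\times)$, a divisible group. Let $a\models s_{H_0}$. We have $v(a)=0$ and $|a-u|\ge1$ for all $u\in\U$, so $v(a-u)=\min(0,v(u))\in\Gamma$. A nonzero $P\in\U[x]$ is a constant times a product of factors $x-u$ and $(x-u)^2+w^2$. Since $v(y^2+w^2)=2\min(v(y),v(w))$ by convexity, it follows that $v(P(a))\in\Gamma$.

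Every nonzero $b\in\dcl(\U a)$ satisfies a nontrivial equation $\sum_jP_j(a)b^j=0$. Two of its nonzero terms have the same value, so $v(b)\in\Gamma$. If $b>0$, this gives $u/n<b<un$ for some positive $u\in\U$ and $n\in H_1$. Either $un\in H_1$ or $u/n>H_1$, so $b$ does not realise $s_{H_1}$. We conclude by Fact~\ref{fact:omin}(1).
\end{proof}

By the last two results, the types $s_H$ with $H$ invariant form a maximal set of pairwise weakly orthogonal invariant cuts. Theorem~\ref{thm:main} now gives the following.

\begin{thm}\label{thm:rcf}
In $\mathsf{RCF}$, let $X$ be the set of invariant convex subrings of $\U$. Then $\invtilde=\invbar$ is well-defined, and $(\invtilde,\otimes,\doms,\wort)\cong(\pfin(X),\cup,\supseteq,\Delta)$.
\end{thm}

\begin{rem}\label{rem:rank}
The second half of Theorem~\ref{thm:B} is a translation of this, as observed in~\cite{men}. Identify two positive infinite elements of $\U$ when each is below a power of the other. The Archimedean rank $R$ of the Archimedean value group is the set of these classes in reverse order, with a maximum added. It is a dense linear order without minimum, and is $\kappa$-saturated because $\U$ is. It is also $\kappa$-strongly homogeneous, because by quantifier elimination the type of a family of representatives of distinct classes is determined by their order.

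Convex subrings of $\U$ correspond to nonempty final segments of $R$, that is, to nonrealised $1$-types over $R$. In both structures, a cut is invariant iff its lower side has small cofinality or its upper side has small coinitiality. The correspondence preserves this condition, since each class has countable cofinality and coinitiality. As distinct nonrealised $1$-types over $R$ are weakly orthogonal, Theorem~\ref{thm:main} applied to $R$ gives $\invtilde\cong\widetilde{\operatorname{Inv}}(R)$.
\end{rem}

\section{Open questions}\label{sec:questions}
Theorem~\ref{thm:main} reduces the computation of $\invtilde$ in any o-minimal theory to the classification of invariant cuts up to definable bijection. It does not settle the following two problems from~\cite{men}.

\begin{question}
Is there an explicit choice of $X$ for the theory of the real exponential field?
\end{question}

\begin{question}
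If $p$ is invariant over a small model $M$, is every member of $\supp p$ in definable bijection with an $M$-invariant cut?
\end{question}

\end{document}
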